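\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ddt}{\frac{d}{dt}}
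\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[The NSFP limit of VPB with uncertainty]{A short proof of the uniform estimates and the Navier--Stokes--Poisson limit for the Vlasov--Poisson--Boltzmann system with uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Vlasov--Poisson--Boltzmann system on the torus in the diffusive scaling, Jiang and Zhang obtained global existence and exponential decay uniformly in the Knudsen number $\eps$, sensitivity estimates for random data and kernels, and the incompressible Navier--Stokes--Fourier--Poisson limit with a rate. We derive all of these results from one coercivity inequality with an explicit multiplier. The proof needs no spectral analysis, no thirteen-moment system, no estimates on derivatives of the linearized collision kernel and no local existence theory. For well-prepared data it gives the rate $\eps e^{-\lambda t}$ at every time, in place of $\sqrt{\eps|\ln\eps|}$ in a time-integrated norm.
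\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov--Poisson--Boltzmann system}
The one-species Vlasov--Poisson--Boltzmann (VPB) system governs colliding electrons that move in their own electric field over a fixed neutralizing background. In the diffusive scaling it reads
\begin{equation}\label{vpb}
\eps\partial_tF+v\cdot\nabla_xF+\eps\nabla_x\phi\cdot\nabla_vF=\tfrac1\eps\cQ(F,F),\qquad
\eps\Delta_x\phi=\int_{\mathbb R^3}F\,dv-1 .
\end{equation}
Here $x\in\TT=(\mathbb R/2\pi\mathbb Z)^3$, $v\in\mathbb R^3$, and $\eps\in(0,1]$ is the Knudsen number. The collision operator is
\[
\cQ(F,G)=\int_{\mathbb R^3\times\mathbb S^2}B\,(F'G_*'-FG_*)\,dv_*\,d\omega,
\]
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The kernel $B\ge0$ is a locally integrable function of $|v-v_*|$ and $|(v-v_*)\cdot\omega|$. The main example is the hard-sphere kernel $B=|(v-v_*)\cdot\omega|$. We study solutions close to the Maxwellian $\M=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $\eps=1$ these were constructed by Guo \cite{G02}.

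\subsection{The incompressible limit}
As $\eps\to0$, the fluctuations of density, velocity and temperature formally converge \cite{ASR} to a solution of the Navier--Stokes--Fourier--Poisson (NSFP) system
\begin{equation}\label{nsfp}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\rho\nabla\theta,\\
\partial_t(\frac32\theta-\rho)+u\cdot\nabla(\frac32\theta-\rho)-\frac52\kappa\Delta\theta=0,\\
\dv u=0,\qquad\Delta(\rho+\theta)=\rho,\qquad\nabla\phi=\nabla(\rho+\theta).
\end{cases}
\end{equation}
For strong solutions, limits of this kind have been justified in three ways.
\begin{enumerate}
\item By Hilbert expansion around a given fluid solution. For the Boltzmann equation see De Masi--Esposito--Lebowitz \cite{DEL} and Guo \cite{G06}.
\item By uniform energy estimates and compactness. Guo, Jiang and Luo \cite{GJL} treat VPB in $\mathbb R^3$ in this way, using the thirteen moments; see \cite{WZL} for other kernels. Compactness alone gives no rate.
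\item By spectral analysis of the linearized operator, following Bardos--Ukai \cite{BU}; see \cite{Br,GL,CGT}. For VPB in $\mathbb R^3$, Li, Yang and Zhong \cite{LYZ} obtain in this way the rate $\eps$ for well-prepared data. The recent paper \cite{LZ} treats a modified VPB system.
\end{enumerate}
On the torus, Jiang and Zhang \cite{JZ} combine the hypocoercive norms of \cite{MN,Br} with a spectral decomposition of the semigroup, and reach the rate $\sqrt{\eps|\ln\eps|}$.

\subsection{Random inputs}
When the data and the kernel depend on a random parameter $z$, one wants bounds on the dependence of the solution on $z$ that are uniform in $\eps$ and $t$. Liu and Jin \cite{LJ} proved such bounds for collisional equations without a field. They were extended to \eqref{vpb}, together with the fluid limit, in \cite{JZ}.

\subsection{The present proof and its sources}
We reprove the four main theorems of \cite{JZ} without using any result of that paper. The proof is organized around the operator $D=v-\nabla_v$, the adjoint of $\nabla_v$ in $L^2(\M dv)$, which does three jobs.

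First, $\nabla_v$ preserves the collision invariants and $[\partial_{v_i},D_j]=\delta_{ij}$. These two facts give the dissipation of all five fluid variables in one line (Lemma \ref{lem:K}). Second, $D$ commutes with the force term and obeys the Leibniz rule for the collision term. If velocity regularity is measured with $D$, only hypotheses of order zero on the kernel are needed. Third, $D$ shifts Hermite polynomials, so the energy estimate holds unchanged for the Fourier--Hermite Galerkin system. This gives global existence directly.

The remaining results are stability estimates for the same linear operator. Comparing two solutions gives uniqueness, stability and the bound on $\partial_z$. Comparing a solution with its own limit, plus one explicit corrector, gives the rate.

Several of the ideas are borrowed. Our multiplier is a compensating function in the sense of Kawashima \cite{K}; see \cite{DS} for VPB. Its formula combines the mixed term of \cite{MN,V} with the operators of order $-1$ of H\'erau \cite{H} and Dolbeault--Mouhot--Schmeiser \cite{DMS}, and \cite{H} already works with $D$ and its adjoint. The Leibniz rule for $\cQ$ is classical (see \cite{MV}). Hermite--Galerkin schemes are used together with compensating functions for shock profiles in \cite{ABN,W}. Acoustic waves are handled by a version of the local argument of Lions--Masmoudi \cite{LM}. The corrector is a first-order Hilbert corrector, as in \cite{DEL,G06} and in the formal computation of \cite{LYZ}. As in \cite{JZ}, however, no theorem on Hilbert expansions is invoked, and the fluid solution is obtained from the kinetic ones.

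\section{Assumptions on the kernels}

\subsection{The equation for the fluctuation}
We give $\TT$ total measure one, and let $\Delta^{-1}$ vanish on constants. Put $\av f=\int f\M\,dv$, $(f,h)=\int\av{fh}\,dx$ and $\|f\|^2=(f,f)$. The orthogonal projection onto the collision invariants is
\[
\cP f=\rho+u\cdot v+\theta\,\tfrac{|v|^2-3}2,\qquad
\rho=\av f,\quad u=\av{vf},\quad\theta=\av{\tfrac{|v|^2-3}3f}.
\]
We call $(\rho,u,\theta)$ the moments of $f$, and write
\[
f^\perp=f-\cP f,\qquad\Pi f=\int\cP f\,dx,\qquad\phi_f=\Delta^{-1}\av f .
\]
Define
\[
\Gamma(g,h)=\frac{\cQ(\M g,\M h)+\cQ(\M h,\M g)}{2\M},\qquad
\cL h=-2\Gamma(1,h),\qquad\cT h=v\cdot\nabla_x(h-\phi_h).
\]
By the collision symmetries, $\cL$ is symmetric, $\cL\cP=0$ and $\cP\Gamma=0$. With $F=\M(1+\eps g)$, the system \eqref{vpb} becomes
\begin{equation}\label{eq}
\partial_tg+\cG g=\cN(g,g),\qquad
\cG=\tfrac1\eps\cT+\tfrac1{\eps^2}\cL,\qquad
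\cN(g,h)=\tfrac1\eps\Gamma(g,h)+\nabla_x\phi_g\cdot Dh .
\end{equation}
As in \cite{JZ}, the data have the same total mass, momentum and energy as $\M$. This means that
\begin{equation}\label{mean}
\Pi g=-\tfrac\eps6\|\nabla_x\phi_g\|^2\,(|v|^2-3).
\end{equation}

For functions of $v$ let $|f|_0^2=\av{f^2}$ and $|f|_\pm^2=\av{(1+|v|)^{\pm1}f^2}$. Let $\|\cdot\|_\pm$ be the corresponding norms in $(x,v)$, and $L^2_\pm$ the spaces. With $\partial^\alpha_\beta=\partial_x^\alpha D^\beta$, set
\[
\|f\|_{H^\ell}^2=\sum_{|\alpha|+|\beta|\le\ell}\|\partial^\alpha_\beta f\|^2,\qquad
\|f\|_{H^\ell_x}^2=\sum_{|\alpha|\le\ell}\|\partial_x^\alpha f\|^2 .
\]
Replacing $\|\cdot\|$ by $\|\cdot\|_\pm$ defines $H^\ell_\pm$ and $H^\ell_{x,\pm}$.

The normalized Hermite polynomials satisfy $D_i\psi_n=\sqrt{n_i+1}\,\psi_{n+e_i}$ and $\partial_{v_i}\psi_n=\sqrt{n_i}\,\psi_{n-e_i}$. In the basis $e^{ik\cdot x}\psi_n$ we therefore have
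\begin{equation}\label{herm}
\|f\|_{H^\ell}^2\simeq\sum_{k,n}(1+|k|^2+|n|)^\ell|f_{k,n}|^2,
\end{equation}
and the same holds if $\nabla_v$ is used in place of $D$. Thus $H^\ell$ is the space used in \cite{JZ}. Since $v=D+\nabla_v$, we also have $H^{\ell+1}\subset H^\ell_+$.

\subsection{Deterministic kernels}
We assume that there are $a_0,C_0>0$ such that
\begin{align}
\av{f\cL f}&\ge a_0|f^\perp|_+^2,\tag{H1}\label{H1}\\
|\Gamma(g,h)|_-&\le C_0\big(|g|_0|h|_++|g|_+|h|_0\big).\tag{H2}\label{H2}
\end{align}
In particular $|\cL h|_-\lesssim|h^\perp|_+$.

\begin{remark}\label{rem:kernels}
Both conditions follow from the hypotheses of \cite[Section 2.2]{JZ}. The first is the relaxation assumption made there, and is classical for hard spheres (see \cite{Mo}). For the second, apply the bilinear assumption made there to $\tau g(v)\cos x_1$ and $h(v)/\tau$, and optimize in $\tau>0$.

One can also check \eqref{H2} directly whenever $\int|B|\,d\omega\lesssim1+|v-v_*|$, even if $B$ changes sign. With $d\mu=|B|\M\M_*\,d\omega\,dv\,dv_*$, the collision symmetries and the Cauchy--Schwarz inequality give
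\begin{align*}
|\av{f\,\Gamma(g,h)}|&\le\int|gh_*|\,|f'+f_*'-f-f_*|\,d\mu\\
&\le4\Big(\int g^2h_*^2\,d\mu\Big)^{1/2}\Big(\int f^2d\mu\Big)^{1/2}
\lesssim\big(|g|_0|h|_++|g|_+|h|_0\big)|f|_+ .
\end{align*}
\end{remark}

We shall use the product rule
\begin{equation}\label{prod}
\|pq\|_{L^2(\TT)}\lesssim\|p\|_{H^i(\TT)}\|q\|_{H^j(\TT)}\qquad(i,j\ge0\text{ integers},\ i+j\ge2).
\end{equation}
It follows from $H^2\subset L^\infty$ and $H^1\subset L^4$, and applies equally to the product of the norms of two Hilbert-valued functions.

\begin{lemma}\label{lem:Gamma}
We have $D_i\Gamma(g,h)=\Gamma(D_ig,h)+\Gamma(g,D_ih)$. For $m\ge2$ and $0\le\ell\le m$,
\[
\|\Gamma(g,h)\|_{H^\ell_-}\lesssim\|g\|_{H^m}\|h\|_{H^\ell_+}+\|g\|_{H^m_+}\|h\|_{H^\ell},
\]
and the same holds for the norms with $x$-derivatives only.
\end{lemma}

\begin{proof}
We have $\M D_ig=-\partial_{v_i}(\M g)$, and $\cQ$ commutes with translations in $v$. This gives the identity for smooth compactly supported functions, and in general by density and \eqref{H2}. Now expand $\partial^\alpha_\beta\Gamma(g,h)$ by the Leibniz rule. If $j$ derivatives fall on $g$, the two arguments have at least $m-j$ and $j$ derivatives to spare. Apply \eqref{H2} at each $x$, and then \eqref{prod}.
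\end{proof}

\subsection{Random kernels}
The parameter $z$ ranges over a compact interval $\mathbb I_z$ with probability density $\pi$, and $L^2_z=L^2(\pi\,dz)$. We assume that \eqref{H1} and \eqref{H2} hold uniformly in $z$, and that
\begin{equation}\tag{H3}\label{H3}
\Gamma^z-\Gamma^{\tilde z}\ \text{ satisfies \eqref{H2} with constant }C_0|z-\tilde z| .
\end{equation}
The random kernels of \cite{JZ} have the form $B=|v-v_*|\,b(\cos\vartheta,z)$, with $b$ and $\partial_zb$ bounded. They satisfy \eqref{H3} by Remark \ref{rem:kernels}. Whenever we write $\partial_zf$, it is understood that $f$ is locally absolutely continuous in $z$.

\section{Main results}

Fix an integer $s\ge3$. Unless stated otherwise, constants depend only on $s$, $a_0$ and $C_0$. In particular they do not depend on $\eps$ or $z$. The energy and dissipation norms are
\begin{gather*}
\cE_\ell(h)=\|h\|_{H^\ell_x}+\eps\|h\|_{H^\ell},\\
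\cD^x_\ell(h)=\|h\|_{H^\ell_{x,+}}+\tfrac1\eps\|h^\perp\|_{H^\ell_{x,+}},\qquad
\cD_\ell(h)=\cD_\ell^x(h)+\|h\|_{H^\ell_+}.
\end{gather*}
By \eqref{herm}, $\cE_\ell(h)^2$ is equivalent to the energy $\|(h,\nabla_x\phi_h)\|^2_{H^\ell_x}+\eps^2\|\nabla_vh\|^2_{H^{\ell-1}}$ of \cite{JZ}. With a constant $\lambda>0$ fixed in Section \ref{sec:lin}, put
\[
\|h\|_{X_\ell}=\sup_{t\ge0}e^{\lambda t}\cE_\ell(h(t))+\Big(\int_0^\infty e^{2\lambda t}\cD_\ell(h(t))^2dt\Big)^{1/2}.
\]
A \emph{solution} is a distributional solution of \eqref{eq} in $L^\infty_{\rm loc}([0,\infty);H^s)\cap C([0,\infty);H^{s-1})$. A datum $g^\ini$ is \emph{admissible} if it satisfies \eqref{mean} and $\cE_s(g^\ini)\le c_0$. The four theorems below hold for a sufficiently small constant $c_0>0$.

\subsection{Deterministic results}
Assume \eqref{H1} and \eqref{H2}.

\begin{theorem}[Existence and decay]\label{thm:exist}
For every $\eps\in(0,1]$ and every admissible $g^\ini$, equation \eqref{eq} has a unique solution with $g(0)=g^\ini$. It satisfies \eqref{mean} at all times, and
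\begin{equation}\label{bound}
\|g\|_{X_s}\lesssim\cE_s(g^\ini).
\end{equation}
\end{theorem}

Let $\bP$ be the Leray projection, and write $\sigma=\frac35\theta-\frac25\rho$. The coefficients $\nu,\kappa>0$ are defined in \eqref{nukappa}.

\begin{theorem}[Limit and rate]\label{thm:rate}
Let $g_\eps$ be the solutions with admissible data $g_\eps^\ini$, whose moments converge in $L^2$ to $(\rho_0,u_0,\theta_0)$ as $\eps\to0$. Then
\[
g_\eps\rightharpoonup g=\rho+u\cdot v+\theta\,\tfrac{|v|^2-3}2\qquad\text{weakly-$*$ in }L^\infty(0,\infty;H^s_x),
\]
where $(\rho,u,\theta)$ is the unique solution of \eqref{nsfp} in $L^\infty_tH^s_x\cap C_tH_x^{s-1}$ with $u(0)=\bP u_0$ and $\sigma(0)=\frac35\theta_0-\frac25\rho_0$. Moreover $(\bP u_\eps,\sigma_\eps)\to(u,\sigma)$ in $H^{s-1}_x$ uniformly in $t\ge0$, and
\begin{equation}\label{rate}
\|g_\eps(t)-g(t)\|_{H^{s-2}_x}\lesssim e^{-\lambda t}\big(\eps+\|g^\ini_\eps-g(0)\|_{H^{s-2}_x}\big).
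\end{equation}
Suppose in particular that the data are well prepared: $g_\eps^\ini=g_0+O(\eps)$ in $H^{s-2}_x$, where $g_0=\cP g_0$, $\dv u_0=0$ and $\Delta(\rho_0+\theta_0)=\rho_0$. Then
\begin{equation}\label{rate2}
\Big\|\int_0^\infty(g_\eps-g)\,dt\Big\|^2_{H^{s-2}_x}+\int_0^\infty\|g_\eps-g\|^2_{H^{s-2}_x}\,dt\lesssim\eps^2 .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.5 of \cite{JZ}, where the right side of \eqref{rate2} is $\eps|\ln\eps|$. The condition $\dv u_0=0$ is part of the meaning of ``well prepared'' in \cite[Remark A.2]{JZ}, and it cannot be dropped. Indeed, by \eqref{moments} below, each Fourier mode of $(\dv u_\eps,p_\eps)$ is a harmonic oscillator whose forcing is bounded in $L^2_t$. A nonzero initial amplitude therefore persists for a time independent of $\eps$.
\end{remark}

\subsection{Results with random inputs}
Assume \eqref{H1}--\eqref{H3}. The random norms of \cite{JZ} are equivalent to
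\[
\cE_{s,z}(h)=\sup_z\cE_s(h)+\|\cE_{s-1}(\partial_zh)\|_{L^2_z},\qquad
\|h\|_{H^\ell_{x,z}}=\sup_z\|h\|_{H^\ell_x}+\|\partial_zh\|_{L^2_zH^{\ell-1}_x}.
\]

\begin{theorem}[Sensitivity and stability]\label{thm:random}
{\rm(I)} Suppose that $g^\ini(z)$ satisfies \eqref{mean} for each $z$, and that $\cE_{s,z}(g^\ini)\le c_0$. Then the unique global solution satisfies $\cE_{s,z}(g(t))\lesssim e^{-\lambda t}$.

{\rm(II)} Let $g,\tilde g$ be solutions with admissible data and with kernel parameters $z,\tilde z$. Then
\begin{equation}\label{stab}
\|g-\tilde g\|_{X_\ell}\lesssim\cE_\ell(g^\ini-\tilde g^\ini)+|z-\tilde z|,\qquad0\le\ell\le s-1 .
\end{equation}
\end{theorem}

\begin{theorem}[Random fluid limit]\label{thm:rlimit}
Assume that $1/\pi\in L^1(\mathbb I_z)$. Let the data $g_\eps^\ini$ be as in Theorem \ref{thm:random}{\rm(I)}, and let their moments converge in $L^2$ for each $z$. Then Theorem \ref{thm:rate} applies for each $z$, with coefficients $\nu(z)$ and $\kappa(z)$, and
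\[
\sup_{t\ge0,\ z\in\mathbb I_z}\|(\bP u_\eps,\sigma_\eps)-(u,\sigma)\|_{H^{s-1}_x}\longrightarrow0 .
\]
In particular this convergence is uniform on $[0,\infty)\times\TT\times\mathbb I_z$. Furthermore $(\bP u_\eps,\sigma_\eps)\in C([0,\infty);H^{s-1}_{x,z})$, and
\[
\rho,u,\theta\in L^\infty(0,\infty;H^s_{x,z})\cap C([0,\infty);H^{s-1}_{x,z})\cap C([0,\infty)\times\TT\times\mathbb I_z).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 3.10 and 3.13 of \cite{JZ}. The stability estimate there is \eqref{stab} with $z=\tilde z$, after taking the $L^2_z$ and $L^\infty_z$ norms. The condition on $\pi$ serves only to embed $H^1_z$ in $C(\mathbb I_z)$, an embedding that \cite{JZ} also uses. The uniform convergence holds up to $t=0$ even for ill-prepared data.
\end{remark}

\section{The linear equation}\label{sec:lin}

\subsection{The multiplier}
Define
\[
\cK=(-\Delta)^{-1}\nabla_x\cdot(D\cP-\cP\nabla_v).
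\]
The operator $D_i\cP$ has finite rank in $v$, and its adjoint is $\cP\partial_{v_i}$. Hence $\cK$ is bounded and symmetric on $L^2$, and its values are polynomials in $v$ of degree at most three.

\begin{lemma}\label{lem:K}
$(\cT h,\cK h)\ge\frac12\|\cP h-\Pi h\|^2-C\|h^\perp\|^2$.
\end{lemma}

\begin{proof}
Both operators vanish on the zero Fourier mode. Let $f(v)$ be the Fourier coefficient of $h$ at $k\ne0$, with moments $(\rho,u,\theta)$. Put $e=k/|k|$, $a=e\cdot\nabla_v$ and $a^*=e\cdot D$. Then $a+a^*=e\cdot v$ and $aa^*-a^*a=1$. On this mode,
\[
\cT f=i|k|\,(a^*+a)(f+|k|^{-2}\rho),\qquad\cK f=i|k|^{-1}(a^*\cP-\cP a)f .
\]
Since $\cK f$ is a polynomial, the form $\av{\cT f\,\overline{\cK f}}$ is bounded on $L^2(\M dv)$ uniformly in $k$.

If $f=\cP f$, then $af=e\cdot u+\theta\,e\cdot v$ is again a collision invariant. Hence $\cK f=i|k|^{-1}(a^*-a)f$, and
\[
\re\av{\cT f\,\overline{\cK f}}=|a^*f|_0^2-|af|_0^2+|k|^{-2}\re\big(\rho\,\overline{(\rho-\theta)}\big)
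\ge|f|_0^2-\tfrac14|\theta|^2\ge\tfrac56|f|_0^2 .
\]
For general $f$, write $f=\cP f+f^\perp$ and use Young's inequality. Then sum over $k$.
\end{proof}

\subsection{Coercivity}
For small constants $\eta,\delta>0$, let $\cJ h=h-\phi_h+\eta\eps\cK h$, and define the symmetric forms
\[
[f,h]^x_\ell=\sum_{|\alpha|\le\ell}(\partial_x^\alpha f,\cJ\partial_x^\alpha h),\qquad
[f,h]_\ell=[f,h]^x_\ell+\eps^2\sum_{\substack{|\alpha|+|\beta|\le\ell\\ \beta\ne0}}\delta^{|\beta|}(\partial^\alpha_\beta f,\partial^\alpha_\beta h).
\]

\begin{lemma}\label{lem:lin}
There are $\eta,\delta,c_*>0$ such that the following hold for $0\le\ell\le s$ and $h\in H^{\ell+1}_{x,+}$:
\begin{gather}
[h,h]^x_\ell\simeq\|h\|^2_{H^\ell_x},\qquad[\cG h,h]^x_\ell\ge c_*\cD^x_\ell(h)^2-C\|\Pi h\|^2,\label{coerx}\\
|[S,h]^x_\ell|\lesssim\big(\|\cP S\|_{H^\ell_x}+\eps\|S\|_{H^\ell_{x,-}}\big)\cD^x_\ell(h).\label{srcx}
\end{gather}
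If $h\in H^{\ell+1}_+$, then also
\begin{gather}
[h,h]_\ell\simeq\cE_\ell(h)^2,\qquad[\cG h,h]_\ell\ge c_*\cD_\ell(h)^2-C\|\Pi h\|^2,\label{coer}\\
|[S,h]_\ell|\lesssim\big(\|\cP S\|_{H^\ell_x}+\eps\|S\|_{H^\ell_{x,-}}+\eps^2\|S\|_{H^\ell_-}\big)\cD_\ell(h).\label{src}
\end{gather}
\end{lemma}

\begin{proof}
Since $(h,h-\phi_h)=\|h\|^2+\|\nabla_x\phi_h\|^2$, the two equivalences hold for small $\eta$. The bounds \eqref{srcx} and \eqref{src} follow from the Cauchy--Schwarz inequality and
\[
(S,\cJ h)=(\cP S,\cP h-\phi_h)+(S,h^\perp)+\eta\eps(S,\cK h).
\]
Next, $(\cT h,h-\phi_h)=0$ and $(\cL h,\phi_h)=0$. By \eqref{H1} and Lemma \ref{lem:K},
\begin{align*}
(\cG h,\cJ h)&=\eps^{-2}(\cL h,h)+\eta(\cT h,\cK h)+\eta\eps^{-1}(\cL h,\cK h)\\
&\ge a_0\eps^{-2}\|h^\perp\|_+^2+\tfrac\eta2\|\cP h-\Pi h\|^2-C\eta\eps^{-1}\|h^\perp\|_+\|h\| .
\end{align*}
The last term is at most $\frac{a_0}2\eps^{-2}\|h^\perp\|_+^2+C\eta^2\|h\|^2$ in absolute value. Fixing $\eta$ small gives \eqref{coerx} for $\ell=0$. The general case follows because all the operators commute with $\partial_x$, and $\Pi\partial_x=0$.

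For \eqref{coer}, let $Y_j$ be the sum of $\|\partial^\alpha_\beta h\|_+^2$ over $|\beta|=j$ and $|\alpha|\le\ell-j$. Take $f=\partial^\alpha_\beta h$ with $|\beta|=j\ge1$. By Lemma \ref{lem:Gamma} and $[D_i,v\cdot\nabla_x]=-\partial_{x_i}$, we have $\eps^2\partial^\alpha_\beta\cG h=\cL f+\eps v\cdot\nabla_xf-r$, where
\[
r=2\sum_{0\ne\gamma\le\beta}\binom\beta\gamma\Gamma(D^\gamma1,\partial^\alpha_{\beta-\gamma}h)
+\eps\sum_i\beta_i\,\partial^{\alpha+e_i}_{\beta-e_i}h+\eps(D^\beta v)\cdot\nabla_x\partial_x^\alpha\phi_h .
\]
By \eqref{H2}, $\|r\|_-^2\lesssim\sum_{i<j}Y_i$. Also $\|\cP f\|^2\lesssim Y_0$, by moving $D^\beta$ onto the collision invariants. So \eqref{H1} gives
\[
\eps^2(\partial^\alpha_\beta\cG h,f)\ge\tfrac{a_0}4\|f\|_+^2-C\sum_{i<j}Y_i .
\]
Multiply by $\delta^j$, sum, and add \eqref{coerx}, which controls $Y_0$. Each $Y_i$ gains $c\delta^i$ and loses at most $C\delta^{i+1}$. This proves \eqref{coer} for small $\delta$, after decreasing $c_*$.
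\end{proof}

Fix $\lambda>0$ so that $4\lambda[h,h]^x_\ell\le c_*\cD^x_\ell(h)^2$ and $4\lambda[h,h]_\ell\le c_*\cD_\ell(h)^2$ for all $h$ and all $\ell\le s$. Let $(y,d)$ denote either $([h,h]_\ell^x,\cD_\ell^x(h))$ or $([h,h]_\ell,\cD_\ell(h))$. Suppose that $b$ is a constant and that $\int_0^\infty e^{2\lambda t}\chi(t)^2dt\lesssim1$. Gr\"onwall's lemma, applied to $e^{2\lambda t}y$, shows that
\begin{equation}\label{gron}
y'+c_*d^2\le C\chi^2(y+b^2)\quad\Longrightarrow\quad
\sup_{t\ge0}e^{2\lambda t}y+\int_0^\infty e^{2\lambda t}d^2\,dt\lesssim y(0)+b^2 .
\end{equation}

\section{A priori estimates for the nonlinear system}

\begin{lemma}\label{lem:N}
Let $2\le m\le s$, $0\le\ell\le m$, $g\in H^m_+$ and $h\in H^{\ell+1}_+$. Then
\[
|[\cN(g,h),h]_\ell|\lesssim\big(\cE_m(g)\cD_\ell(h)+\cD_m(g)\cE_\ell(h)\big)\cD_\ell(h).
\]
If $\ell\le m-1$, the same bound holds for $[\cN(h,g),h]_\ell$.
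\end{lemma}

\begin{proof}
For $S=\eps^{-1}\Gamma(g,h)$ we have $\cP S=0$, so \eqref{src} and Lemma \ref{lem:Gamma} give the bound. If $\ell\le m-1$, then $\|\nabla_x\phi_h\cdot Dg\|_{H^\ell}\lesssim\|h\|_{H^\ell_x}\|g\|_{H^m}$ by \eqref{prod}, and \eqref{src} applies again.

It remains to treat $E\cdot Dh$, where $E=\nabla_x\phi_g$ satisfies $\|E\|_{H^{m+1}_x}\lesssim\cE_m(g)$. Let $f=\partial^\alpha_\beta h$ with $|\alpha|+|\beta|\le\ell$. Since the $D_i$ commute, $\partial^\alpha_\beta(E\cdot Dh)=E\cdot Df+r$, where every term of $r$ has a derivative on $E$. Hence $\|r\|\lesssim\cE_m(g)\|h\|_{H^\ell}$ by \eqref{prod}. Since $D+D^*=v$,
\[
|(E\cdot Df,f)|=\tfrac12|(E\cdot v\,f,f)|\lesssim\cE_m(g)\|f\|_+^2 .
\]
Finally, $\cJ-1$ takes values in polynomials of degree at most three. Moving $D$ onto them bounds its contribution by $C\|Eh\|_{H^\ell_x}\|h\|_{H^\ell_x}\lesssim\cE_m(g)\cD_\ell(h)^2$.
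\end{proof}

The next lemma compares two solutions. For a deterministic kernel, take $z=\tilde z$.

\begin{lemma}\label{lem:diff}
Let $2\le m\le s$ and $0\le\ell\le m-1$. Let $g,\tilde g$ be solutions in $L^2_{\rm loc}([0,\infty);H^m_+)$ with kernel parameters $z,\tilde z$. Put $h=g-\tilde g$ and $\chi=\cD_m(g)+\cD_m(\tilde g)$. There is $c_1>0$ such that, at almost every time at which $\cE_m(g)+\cE_m(\tilde g)\le c_1$,
\[
\ddt[h,h]_\ell+c_*\cD_\ell(h)^2\le C\chi^2\big([h,h]_\ell+|z-\tilde z|^2\big)+C\|\Pi h\|^2 .
\]
\end{lemma}

\begin{proof}
With $\cG$ and $\cN$ taken at $z$, we have $\partial_th+\cG h=\cN(g,h)+\cN(h,\tilde g)+S$, where
\[
S=2\eps^{-2}(\Gamma^z-\Gamma^{\tilde z})(1,\tilde g^\perp)+\eps^{-1}(\Gamma^z-\Gamma^{\tilde z})(\tilde g,\tilde g).
\]
Here $\cP S=0$. By \eqref{H3}, Lemma \ref{lem:Gamma} applies to $\Gamma^z-\Gamma^{\tilde z}$ with an extra factor $|z-\tilde z|$. So \eqref{src} gives $|[S,h]_\ell|\lesssim|z-\tilde z|\,\chi\,\cD_\ell(h)$.

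We have $h\in L^2_{\rm loc}H^{\ell+1}_+$, and the equation gives $\partial_th\in L^2_{\rm loc}H^\ell_-$. Since $L^2_+$ and $L^2_-$ are dual, $[h,h]_\ell$ is absolutely continuous with derivative $2[\partial_th,h]_\ell$. Now use \eqref{coer}, Lemma \ref{lem:N} and Young's inequality.
\end{proof}

\section{Approximate solutions and the proof of Theorem \ref{thm:exist}}

For $N\ge3$, let $V_N$ be the space of real functions spanned by the $e^{ik\cdot x}\psi_n$ with $|k|,|n|\le N$. Let $g_N(t)\in V_N$ solve the ordinary differential equation
\begin{equation}\label{gal}
\big(\partial_tg_N+\cG g_N-\cN(g_N,g_N),\psi\big)=0\qquad\text{for all }\psi\in V_N .
\end{equation}
To define $g_N(0)$, truncate $g^\ini$ and adjust the mean temperature so that \eqref{mean} holds. Then $g_N(0)\to g^\ini$ in $H^s$.

Testing \eqref{gal} with $1$, $v$, $|v|^2-3$ and $\phi=\phi_{g_N}$ gives, for the moments of $g_N$,
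\[
\ddt\int\rho=0,\qquad\ddt\int u=\int\rho\nabla\phi=0,\qquad
\ddt\int3\theta=2\int u\cdot\nabla\phi=-\eps\ddt\|\nabla\phi\|^2 .
\]
So \eqref{mean} persists, and $\|\Pi g_N\|\lesssim\|g_N\|^2$.

The operators $\cJ$, $\partial_x$ and $\partial_v^\beta D^\beta$ preserve $V_N$. Hence $[\,\cdot\,,g_N]_s=(\,\cdot\,,\psi)$ for some $\psi\in V_N$, which we may use in \eqref{gal}. By \eqref{coer} and Lemma \ref{lem:N} with $\ell=m=s$,
\[
\ddt[g_N,g_N]_s+2c_*\cD_s(g_N)^2\le C\big(\cE_s(g_N)+\cE_s(g_N)^2\big)\cD_s(g_N)^2 .
\]
As long as $\cE_s(g_N)$ is small, the right side is at most $c_*\cD_s(g_N)^2$, and $[g_N,g_N]_s$ decreases. For small $c_0$ and large $N$ this remains true for all time. Thus $g_N$ is global, and \eqref{gron} with $\chi=0$ gives $\|g_N\|_{X_s}\lesssim\cE_s(g_N(0))$.

Fix $\eps$. The sequence $g_N$ is bounded in $L^\infty_tH^s$, and by \eqref{gal} each of its coefficients is Lipschitz in $t$ uniformly in $N$. By \eqref{herm} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $g$ in $H^{s-1}$, locally uniformly in $t$. By Lemma \ref{lem:Gamma} with $(m,\ell)=(2,0)$, the terms $\cG g_N$ and $\cN(g_N,g_N)$ converge in $L^2_-$. Since $\bigcup V_N$ is dense in $L^2_+$, the limit solves \eqref{eq}. It satisfies \eqref{mean}, and \eqref{bound} follows by lower semicontinuity.

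Let $\tilde g$ be another solution with the same datum, and suppose that $g=\tilde g$ up to a time $T\ge0$. Both are continuous in $H^2$ and locally bounded in $H^3\subset H^2_+$. So Lemma \ref{lem:diff} with $(m,\ell)=(2,0)$ applies for a short time after $T$. Since $\|\Pi h\|\le\|h\|$, Gr\"onwall's lemma gives $g=\tilde g$ there. Hence $g=\tilde g$ for all time. \qed

\section{The fluid limit and its rate}

This section proves Theorem \ref{thm:rate}.

\subsection{The fluxes}
We first recall the classical computation of the fluxes \cite{BGL}. Let $\sA=v\otimes v-\frac{|v|^2}3I$ and $\sB=\frac{|v|^2-5}2v$. By \eqref{H1}, \eqref{H2} and the Lax--Milgram lemma, there are unique $\hat\sA,\hat\sB\in L^2_+$, orthogonal to the collision invariants, with $\cL\hat\sA=\sA$ and $\cL\hat\sB=\sB$. Since $\cL$ commutes with $O(3)$, we have $\av{\hat\sA_{ij}\sB_k}=\av{\sA_{ij}\hat\sB_k}=0$ and
\begin{equation}\label{nukappa}
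\av{\hat\sA_{ij}\sA_{kl}}=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\av{\hat\sB_i\sB_j}=\tfrac52\kappa\,\delta_{ij},
\end{equation}
for some $\nu,\kappa>0$.

Let $f=\cP f$ have moments $(\rho,u,\theta)$. Squaring $f+f_*=f'+f'_*$ gives $\Gamma(f,f)=\frac12\cL(f^2)$. Also $(\cT f)^\perp=\sA:\nabla u+\sB\cdot\nabla\theta$, and
\begin{equation}\label{Tmom}
\cT f\ \text{ has moments }\ \big(\dv u,\ \nabla(\rho+\theta-\phi_f),\ \tfrac23\dv u\big).
\end{equation}
Therefore
\begin{equation}\label{Phi}
\Phi(f):=\tfrac12(f^2)^\perp-\hat\sA:\nabla u-\hat\sB\cdot\nabla\theta
\quad\text{satisfies}\quad\cL\Phi(f)=\Gamma(f,f)-(\cT f)^\perp .
\end{equation}
Gaussian integration gives $\frac12\av{\sA f^2}=u\otimes u-\frac13|u|^2I$ and $\frac12\av{\sB f^2}=\frac52u\theta$. Hence
\begin{equation}\label{flux}
\begin{aligned}
\dv\av{\sA\Phi(f)}&=\dv(u\otimes u)-\nu\Delta u-\tfrac13\nabla(|u|^2+\nu\dv u),\\
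\tfrac25\av{\sB\Phi(f)}&=u\theta-\kappa\nabla\theta .
\end{aligned}
\end{equation}

\subsection{Passage to the limit}
Put $p_\eps=\rho_\eps+\theta_\eps-\phi_\eps$. The moments of \eqref{eq} are
\begin{equation}\label{moments}
\begin{aligned}
\eps\partial_t\rho_\eps+\dv u_\eps&=0,\\
\eps\partial_tu_\eps+\nabla p_\eps&=\eps\rho_\eps\nabla\phi_\eps-\dv\av{\sA g_\eps^\perp},\\
\eps\partial_t\theta_\eps+\tfrac23\dv u_\eps&=\tfrac23\big(\eps u_\eps\cdot\nabla\phi_\eps-\dv\av{\sB g_\eps^\perp}\big).
\end{aligned}
\end{equation}
By \eqref{bound}, the right sides are $O(\eps)$ in $L^2(e^{2\lambda t}dt;H^{s-1}_x)$. The pair $U_\eps=(\bP u_\eps,\sigma_\eps)$ satisfies
\begin{equation}\label{slow}
\partial_t\bP u_\eps=\bP\big(\rho_\eps\nabla\phi_\eps-\tfrac1\eps\dv\av{\sA g^\perp_\eps}\big),\qquad
\partial_t\sigma_\eps=\tfrac25\big(u_\eps\cdot\nabla\phi_\eps-\tfrac1\eps\dv\av{\sB g_\eps^\perp}\big),
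\end{equation}
and therefore
\begin{equation}\label{Ubound}
\|e^{\lambda t}U_\eps\|_{L^\infty_tH^s_x}+\|e^{\lambda t}\partial_tU_\eps\|_{L^2_tH^{s-1}_x}\lesssim c_0 .
\end{equation}
Along a subsequence, $g_\eps\rightharpoonup g=\cP g$ weakly-$*$ in $L^\infty_tH^s_x$. By the Arzel\`a--Ascoli theorem we may also assume that $U_\eps$ converges in $H^{s-1}_x$, uniformly in $t\ge0$.

Let $(\rho,u,\theta)$ be the moments of $g$, and let $\phi=\phi_g$. From \eqref{mean} and \eqref{moments} we get $\Pi g=0$, $\dv u=0$ and $\nabla(\rho+\theta)=\nabla\phi$. Thus $\Delta(\rho+\theta)=\rho$, which means that
\begin{equation}\label{mult}
\hat\theta(k)=\frac{5+5|k|^2}{3+5|k|^2}\,\hat\sigma(k),\qquad\hat\rho(k)=-\frac{5|k|^2}{3+5|k|^2}\,\hat\sigma(k).
\end{equation}
So $g$ is obtained from $U=(u,\sigma)=\lim U_\eps$ by bounded Fourier multipliers, and $g$ also satisfies \eqref{Ubound}.

Write $X\approx Y$ if $X-Y\to0$ in distributions. Multiply \eqref{eq} by $\eps\hat\sA$ or $\eps\hat\sB$ and average in $v$. The time derivative and the nonlinear force term tend to zero. Since $g_\eps^\perp=O(\eps)$ in $L^2_tH^s_{x,+}$, we may replace $g_\eps$ by $\cP g_\eps$ in $\Gamma$ and in $\cT$. By \eqref{Phi},
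\[
\tfrac1\eps\av{\sA g_\eps^\perp}\approx\av{\sA\Phi(\cP g_\eps)},\qquad
\tfrac1\eps\av{\sB g_\eps^\perp}\approx\av{\sB\Phi(\cP g_\eps)} .
\]
Insert this and \eqref{flux} into \eqref{slow}. Using $\phi_\eps=\rho_\eps+\theta_\eps-p_\eps$ and $\rho_\eps=\frac35(\rho_\eps+\theta_\eps)-\sigma_\eps$, we obtain
\begin{align*}
(\partial_t-\nu\Delta)\bP u_\eps+\bP\big(\curl u_\eps\times u_\eps+\sigma_\eps\nabla(\rho_\eps+\theta_\eps)\big)
&\approx-\bP(u_\eps\dv u_\eps+\rho_\eps\nabla p_\eps),\\
\partial_t\sigma_\eps-\kappa\Delta\theta_\eps+u_\eps\cdot\nabla\sigma_\eps
&\approx-\theta_\eps\dv u_\eps-\tfrac25u_\eps\cdot\nabla p_\eps .
\end{align*}
By \eqref{moments}, the right sides equal $\eps\partial_t\bP(\rho_\eps u_\eps)$ and $\eps\partial_t(\frac34\theta_\eps^2+\frac15|u_\eps|^2)$, up to $O(\eps)$ in $L^2_{t,x}$. So they tend to zero in distributions. Each product on the left contains one of $\curl u_\eps=\curl\bP u_\eps$, $\sigma_\eps$ and $\nabla\sigma_\eps$, which converge strongly. We can therefore pass to the limit. Since $\bP(\sigma\nabla(\rho+\theta))=-\bP(\rho\nabla\theta)$, the limit system is \eqref{nsfp}. The initial value is attained because $U_\eps$ converges uniformly in $t$.

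Let $W$ be the difference of the pairs $(u,\sigma)$ for two solutions of \eqref{nsfp} in $L^\infty_tH^3_x$. The first multiplier in \eqref{mult} is at least one, so the $L^2$ energy estimate reads
\[
\tfrac12\ddt\|W\|^2+\min(\nu,\kappa)\|\nabla W\|^2\le C\|W\|\,\|W\|_{H^1_x},
\]
where $C$ depends on the two solutions. By Young's inequality and Gr\"onwall's lemma the limit is unique. Hence the whole family converges.

\subsection{The rate}
By \eqref{flux} and \eqref{nsfp}, the function $\partial_tg+\cT\Phi(g)-\nabla\phi\cdot Dg$ has moments $(\partial_t\rho,-\nabla q,\frac23\partial_t\rho)$, where $q$ has mean zero and
\[
\nabla q=\tfrac13\nabla|u|^2+(1-\bP)\big(\rho\nabla\phi-\dv(u\otimes u)\big).
\]
Indeed, the two evolution equations in \eqref{nsfp} say exactly that the components $\bP u$ and $\sigma$ of this function vanish. Define
\[
\Psi=\Phi(g)-v\cdot\nabla\partial_t\phi+q\,\tfrac{|v|^2-3}2,\qquad R=\partial_tg+\cT\Psi-\nabla\phi\cdot Dg .
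\]
By \eqref{Tmom}, the last two terms of $\Psi$ cancel the moments just computed, and $\cP\cT g=0$. Together with \eqref{Phi} this gives
\begin{equation}\label{corr}
\cP R=0,\qquad\cT g+\cL\Psi=\Gamma(g,g),\qquad\Pi\Psi=0 .
\end{equation}

Put $\ell=s-2$ and $\chi=\cD_s(g_\eps)+\|g\|_{H^s_x}+\|\partial_tg\|_{H^{s-1}_x}$. By \eqref{bound} and \eqref{Ubound}, $\int_0^\infty e^{2\lambda t}\chi^2dt\lesssim1$. We express $\nabla\partial_t\phi$ through \eqref{mult} and $\partial_t\sigma=\dv(\kappa\nabla\theta-u\sigma)$. Then $\Psi$ is a finite sum of terms $\psi(v)\,\mathsf mZ$. Here $\psi\in L^2_+$, $\mathsf m$ is a bounded Fourier multiplier, and $Z$ is either a first derivative of a component of $(u,\theta)$ or a product of two components of $(\rho,u,\theta,\nabla\phi)$. Consequently
\begin{equation}\label{Psib}
\|\Psi\|_{H^{\ell+1}_{x,+}}\lesssim\|g\|_{H^s_x}\lesssim\min(\chi,e^{-\lambda t}),\qquad
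\|\partial_t\Psi\|_{H^\ell_x}+\|R\|_{H^\ell_{x,-}}\lesssim\chi .
\end{equation}

By \eqref{corr}, the function $h=g_\eps-g-\eps\Psi$ solves $\partial_th+\cG h=S$, where
\[
S=\tfrac1\eps\Gamma(g_\eps+g,\,h+\eps\Psi)+\big(\nabla\phi_\eps\cdot Dg_\eps-\nabla\phi\cdot Dg\big)-R-\eps\partial_t\Psi .
\]
The second term is $O(\chi)$ in $H^\ell_x$. Its moments are
\[
\big(0,\ \rho_\eps\nabla\phi_\eps-\rho\nabla\phi,\ \tfrac23(u_\eps\cdot\nabla\phi_\eps-u\cdot\nabla\phi)\big),
\]
and these are $O(c_0\|h+\eps\Psi\|_{H^\ell_x})$ in $H^\ell_x$. In \eqref{srcx} everything except the moments of $S$ carries a factor $\eps$, so we need no velocity derivative of $h$. Lemma \ref{lem:Gamma} and \eqref{Psib} give
\[
\|\cP S\|_{H^\ell_x}+\eps\|S\|_{H^\ell_{x,-}}\lesssim c_0\cD^x_\ell(h)+\chi\big(\|h\|_{H^\ell_x}+\eps\big).
\]
Also $\|\Pi h\|=\|\Pi g_\eps\|\lesssim\eps\chi$ by \eqref{mean}. The energy identity is justified as in Lemma \ref{lem:diff}. For small $c_0$, \eqref{coerx} and \eqref{srcx} therefore yield
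\[
\ddt[h,h]^x_\ell+c_*\cD^x_\ell(h)^2\le C\chi^2\big([h,h]^x_\ell+\eps^2\big).
\]
By \eqref{gron}, $\|h(t)\|_{H^\ell_x}\lesssim e^{-\lambda t}(\|h(0)\|_{H^\ell_x}+\eps)$. With \eqref{Psib} this proves \eqref{rate}. For well-prepared data, \eqref{mult} gives $g(0)=g_0$, and \eqref{rate2} follows by integrating \eqref{rate} and its square in time. \qed

\begin{remark}
For well-prepared data, the dissipation term in \eqref{gron} also gives $g_\eps^\perp=\eps\Phi(g)+O(\eps^2)$ in $L^2_tH^{s-2}_x$. So the order in \eqref{rate2} is sharp whenever $\Phi(g)\not\equiv0$.
\end{remark}

\section{The system with random inputs}

\subsection{Proof of Theorem \ref{thm:random}}
We begin with (II). By \eqref{bound}, Lemma \ref{lem:diff} applies with $m=s$ on the whole half-line, and $\int_0^\infty e^{2\lambda t}\chi^2dt\lesssim1$. Both solutions satisfy \eqref{mean}, so $\|\Pi h\|\lesssim\chi\|h\|$. Now \eqref{gron} with $b=|z-\tilde z|$ gives \eqref{stab}.

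For (I), Theorem \ref{thm:exist} gives the solution for each $z$, with $\sup_z\cE_s(g(t))\lesssim e^{-\lambda t}$. Put $w_\eps(z)=1+\cE_{s-1}(\partial_zg^\ini(z))$, so that $\|w_\eps\|_{L^2_z}\lesssim1$. For $z<\tilde z$, \eqref{stab} gives
\begin{equation}\label{zdiff}
\|g(z)-g(\tilde z)\|_{X_{s-1}}\lesssim\int_z^{\tilde z}w_\eps(y)\,dy .
\end{equation}
Thus $z\mapsto g(t,z)$ is locally absolutely continuous with values in the Hilbert space $H^{s-1}$. It is therefore differentiable almost everywhere, and $\cE_{s-1}(\partial_zg(t,z))\lesssim e^{-\lambda t}w_\eps(z)$. Taking the $L^2_z$ norm finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rlimit}}
The kernel does not appear in \eqref{slow}. Hence, by \eqref{zdiff}, the difference $W=U_\eps(z)-U_\eps(\tilde z)$ satisfies
\begin{equation}\label{Wz}
\|W\|_{L^\infty_tH^{s-1}_x}+\|\partial_tW\|_{L^2_tH^{s-2}_x}\lesssim\int_z^{\tilde z}w_\eps\,dy\lesssim\Big(\int_z^{\tilde z}\frac{dy}{\pi(y)}\Big)^{1/2}.
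\end{equation}
So the maps $z\mapsto U_\eps(z)\in C_b([0,\infty);H^{s-1}_x)$ are equicontinuous. By Theorem \ref{thm:rate} they converge at each $z$. They therefore converge uniformly on $\mathbb I_z$, and the limit $U$ is continuous.

By lower semicontinuity, $U$ also satisfies \eqref{Wz}, with $w_\eps$ replaced by a weak limit point $w\in L^2_z$. Dividing by $\tilde z-z$ gives, for all $t,t'$ and almost every $z$,
\[
\|\partial_zU(t)\|_{H^{s-1}_x}\lesssim w(z),\qquad
\|\partial_zU(t)-\partial_zU(t')\|_{H^{s-2}_x}\lesssim|t-t'|^{1/2}w(z).
\]
The same bounds hold for $U_\eps$, with $w_\eps$ in place of $w$. Together with \eqref{Ubound}, they show that $U$ and $U_\eps$ are bounded in $H^s_{x,z}$ and H\"older continuous in time with values in $H^{s-1}_{x,z}$. By \eqref{mult}, $(\rho,u,\theta)$ has the same regularity as $U$. The pointwise statements follow from $H^{s-1}(\TT)\subset C(\TT)$. \qed

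\end{document}
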